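\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[]{Maximizing Neumann fundamental tones of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric, free membrane, moment of inertia, Poincar\'e constant.}
\subjclass[2020]{Primary 35P15. Secondary 52A40}

\begin{abstract}
Among convex bodies of given radius of gyration, in any dimension, the ball
alone has the largest first nonzero Neumann eigenvalue.

This strengthens the Szeg\H{o}--Weinberger inequality on convex bodies, and
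identifies the ball as the isotropic convex body with the least Poincar\'e
constant. The result is false for star-shaped domains.
\end{abstract}

\maketitle

\section{\bf Introduction}

The first nonzero Neumann eigenvalue $\mu_1$ of the Laplacian governs the
lowest pitch of a free membrane and the speed at which an insulated body
settles to uniform temperature. Its reciprocal is the best constant in
Poincar\'e's inequality. The classical upper bound, found by Szeg\H{o}
\cite{S54} for simply connected plane domains and by Weinberger \cite{W56} in
general, involves the volume $V$ of a domain in $\R^n$:
\[
\text{$\mu_1 V^{2/n}$ is maximal for balls.}
\]

Volume does not record how far the mass is spread out. The moment of inertia
$I$ about the centroid does, and Laugesen and Siudeja \cite[Theorem~3.1]{LS09}
proved that among triangles,
\[
\text{$\mu_1 I/V$ is maximal in the equilateral case.}
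\]
(They express $I/V$ through the side lengths.) Their bounds under perimeter and
area normalization both follow from this one. They went on to ask whether the
Szeg\H{o}--Weinberger inequality could itself be strengthened on convex
domains, and proposed a correction by the isoperimetric excess. That correction
turns out to be too large, as we explain in Section~\ref{discussion}.

We show that the moment of inertia supplies a valid strengthening, for all
convex bodies and in every dimension:
\[
\text{$\mu_1 I/V$ is maximal for balls.}
\]
The ball has the least moment of inertia for its volume, and so this statement
contains the Szeg\H{o}--Weinberger inequality for convex bodies. To our
knowledge it is new even in the plane.

The result also has a meaning in convex geometry. The problem of Kannan,
Lov\'asz and Simonovits \cite{KLS95} concerns how large the Poincar\'e constant
of an isotropic convex body can be. We determine exactly how small it can be:
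\[
\text{the Poincar\'e constant is minimal for the isotropic ball.}
\]

Our inequality fails for certain star-shaped domains, and so it cannot come
from the arguments of Szeg\H{o} or Weinberger, which make no use of convexity.
Our method is to correct the linear trial functions by the gradient of a
solution to a Neumann problem. Convexity controls the energy of the correction,
and the unknown solution then drops out by duality. What remains is a refined
Poincar\'e inequality that is exact for both the ball and the cube. We apply it
to one radial function, transplanted from the ball by matching volumes.

Several ingredients are borrowed. Derivatives of solutions were used as Neumann
trial functions by Payne \cite{P55} and Levine and Weinberger \cite{LW86}.
Combining the Bochner--Reilly formula with Poincar\'e's inequality for the
components of a gradient is a familiar technique in convexity
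\cite{BC13,CFM04,K09,KM22}, and Eskenazis and Moschidis \cite{EM21} split off a
multiple of $|x|^2$ in such an argument. Here we turn the technique around, to
bound $\mu_1$ from above. The choice of center by a fixed point theorem follows
Weinberger.

Other questions from \cite{LS09} have seen recent progress. Dai and Sun
\cite{DS26} proved the conjectures on eigenvalue means of triangles. The
regular polygon is now known to maximize $\mu_1$ for given area and number of
sides, by work of Endo and Osting \cite{EO26}, Luo and Xie \cite{LX26} and Wang
\cite{W26}. For general domains, Brasco and Pratelli \cite{BP12} improved the
Szeg\H{o}--Weinberger inequality by a multiple of the squared asymmetry, and
He, Li and Tang \cite{HLT26} extended it to reciprocal sums of eigenvalues. The
problem of maximizing $\mu_1$ under a perimeter constraint is not settled here.
See \cite{HLL} for partial results on it.

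\section{\bf Notation}

A \textbf{convex body} is a nonempty bounded open convex set
$\Omega\subset\R^n$, where $n\ge2$. Averages and variances over $\Omega$ are
written
\[
\la v\ra=\frac1{|\Omega|}\int_\Omega v\,dx, \qquad
\Var v=\la v^2\ra-\la v\ra^2 .
\]
The \textbf{fundamental tone} $\mu_1$ is the first nonzero eigenvalue of
$-\Delta$ with Neumann boundary condition. By the \textbf{Rayleigh Principle},
it is the largest constant for which
\begin{equation}\label{rayleigh}
\mu_1\Var v\le\la|\nabla v|^2\ra \qquad \text{for all } v\in H^1(\Omega).
\end{equation}
We use the following geometric quantities:
\begin{itemize}
\item[] $V=|\Omega|=$ volume, written $A$ when $n=2$,
\item[] $I=\min_a\int_\Omega|x-a|^2\,dx=$ moment of inertia about the centroid,
\item[] $M_q=\min_a\la|x-a|^q\ra^{1/q}$, so that $M_2=\sqrt{I/V}=$ radius of
gyration,
\item[] $\Omega^*=$ a ball of volume $V$,
\item[] $\mathcal A=\min_a|\Omega\triangle(\Omega^*+a)|/V=$ Fraenkel asymmetry.
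\end{itemize}

The unit ball $B$ has $I/V=n/(n+2)$ and $\mu_1=p^2$, where $p$ is the first
positive critical point of $r^{1-n/2}J_{n/2}(r)$. In the plane,
$p=j'_{1,1}\simeq1.8412$.

\section{\bf Isoperimetric upper bounds on the fundamental tone}

Our main result is:

\begin{theorem}\label{main}
Every convex body in $\R^n$ satisfies
\begin{equation}\label{eq:main}
\mu_1\frac IV\le\frac n{n+2}\,p^2 .
\end{equation}
More generally,
\begin{equation}\label{eq:moments}
\mu_1M_q^2\le\Big(\frac n{n+q}\Big)^{\!2/q}p^2 \qquad\text{for } 0<q\le2 .
\end{equation}
Each inequality is strict unless the body is a ball, in which case it is an
equality.
\end{theorem}

In the plane \eqref{eq:main} says $\mu_1I/A\le(j'_{1,1})^2/2\simeq1.695$. The
square has $\mu_1I/A=\pi^2/6\simeq1.645$, and the equilateral triangle has
$4\pi^2/27\simeq1.462$.

To compare with the Szeg\H{o}--Weinberger inequality
$\mu_1(\Omega)\le\mu_1(\Omega^*)$, we use an elementary geometric fact.

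\begin{lemma}\label{inertia}
Every bounded domain satisfies
\[
\frac{I(\Omega)}{I(\Omega^*)}\ge1+\frac{n+2}{2n^2}\,\mathcal A^2 .
\]
\end{lemma}

Dividing \eqref{eq:main} by the corresponding equality for $\Omega^*$ gives:

\begin{corollary}\label{SW}
Every convex body satisfies
\[
\frac{\mu_1(\Omega^*)}{\mu_1(\Omega)}\ge\frac{I(\Omega)}{I(\Omega^*)}
\ge1+\frac{n+2}{2n^2}\,\mathcal A^2 .
\]
\end{corollary}

A convex body is called \emph{isotropic} if its uniform probability measure has
the identity as covariance matrix. Its Poincar\'e constant $1/\mu_1$ is then at
least $1$, as one sees from linear trial functions. Since $I/V=n$ for an
isotropic body, Theorem~\ref{main} yields the optimal lower bound.

\begin{corollary}\label{isotropic}
The Poincar\'e constant of an isotropic convex body in $\R^n$ is at least
$(n+2)/p^2$, with equality only for a ball.
\end{corollary}

Behind these results lies the following refinement of \eqref{rayleigh}.

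\begin{theorem}\label{refined}
Let $\Omega$ be a convex body. If $w\in H^1(\Omega)$ and $\la\nabla w\ra=0$,
then
\begin{equation}\label{eq:refined}
\mu_1\Big(\Var w+\frac1n\la x\cdot\nabla w\ra^2\Big)\le\la|\nabla w|^2\ra .
\end{equation}
Equality is attained by a nonconstant $w$ when $\Omega$ is a ball or a cube.
\end{theorem}

The hypothesis $\la\nabla w\ra=0$ makes the extra term independent of the
choice of origin. Unlike in the Rayleigh Principle, a good trial function here
need not resemble a fundamental mode. On the ball the best one is radial.

Lastly, convexity cannot be weakened to star-shapedness.

\begin{theorem}\label{star}
There is a bounded star-shaped Lipschitz domain in the plane for which
$\mu_1I/A>(j'_{1,1})^2/2$.
\end{theorem}

\section{\bf Eigenfunctions of the ball}\label{ball}

Here we record properties of the fundamental modes of the ball, and build from
them the trial function for Theorem~\ref{refined}.

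\subsection{The unit ball}
The fundamental modes of $B$ are $\gamma(|x|)x_1,\dots,\gamma(|x|)x_n$, where
\[
\gamma(s)=\frac{s^{-n/2}J_{n/2}(ps)}{J_{n/2}(p)} .
\]
Put $b=-s\gamma'$. Bessel's equation $\gamma''+(n+1)\gamma'/s+p^2\gamma=0$ and
the Neumann condition $(s\gamma)'(1)=0$ become
\begin{equation}\label{ode}
s\gamma'=-b, \qquad sb'=p^2s^2\gamma-nb, \qquad \gamma(1)=b(1)=1 .
\end{equation}
The proof of Theorem~\ref{main} will turn on the monotonicity of
\begin{equation}\label{Theta}
\Theta=(n+2)\gamma-(n+1)\gamma^2+b(2\gamma-1).
\end{equation}

\begin{lemma}\label{monotone}
On $[0,1]$ one has $\gamma\ge1$, and $\Theta$ is strictly increasing.
\end{lemma}

\begin{proof}
Let $j_1<j_2<\cdots$ be the positive zeros of $J_{n/2}$. Rolle's theorem gives
$p<j_1$. The product formula
$\gamma(s)=\gamma(0)\prod_k(1-p^2s^2/j_k^2)$ from \cite[\S15.41]{Wat} shows
that $\gamma>0$ on $[0,1]$ and
\[
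\frac b{s^2\gamma}=\sum_{k=1}^\infty\frac{2p^2}{j_k^2-p^2s^2} .
\]
This function is positive and increasing, and equals $1$ at $s=1$. Hence
\[
0\le b\le s^2\gamma\le\gamma ,
\]
and $\gamma$ decreases to $\gamma(1)=1$. By \eqref{ode}, the logarithmic
derivative of $b/(s^2\gamma)$ at $s=1$ equals $p^2-n-1$. Therefore
$p^2\ge n+1\ge3$.

Differentiating \eqref{Theta} with the help of \eqref{ode}, we find
\begin{align*}
s\Theta'
&=b\big(2(n+1)\gamma-n-2\big)+(p^2s^2\gamma-nb)(2\gamma-1)-2b^2\\
&=p^2s^2\gamma(2\gamma-1)+2b(\gamma-b-1)\\
&\ge p^2s^2\gamma-2b\\
&\ge(p^2-2)s^2\gamma ,
\end{align*}
which is positive for $0<s\le1$.
\end{proof}

Write $dm=ns^{n-1}\,ds$ for the distribution of $|x|$ in $B$, and define
\[
W=\frac{n-n\gamma+b}{p^2} .
\]
From \eqref{ode} we get $W'=s\gamma$ and $W(1)=1/p^2$, and also
$\big(s^n(\gamma-1)\big)'=-p^2s^{n-1}W$. Integrating the last identity gives
\begin{equation}\label{tail}
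p^2\int_s^1W\,dm=ns^n(\gamma-1),
\qquad\text{and in particular}\qquad \int_0^1W\,dm=0 .
\end{equation}
Two more integrals will be needed. Integration by parts and \eqref{tail} show
\begin{align*}
\int_0^1s^2\gamma\,dm&=n\int_0^1s^nW'\,ds=\frac n{p^2},\\
\int_0^1s^2\gamma(\gamma-1)\,dm&=\int_0^1ns^n(\gamma-1)W'\,ds
=p^2\int_0^1W^2\,dm .
\end{align*}
We denote their sum by $C$:
\begin{equation}\label{C}
C=\int_0^1s^2\gamma^2\,dm=\frac n{p^2}+p^2\int_0^1W^2\,dm .
\end{equation}

\subsection{Transplanting the eigenfunctions}\label{transplant}
Let $\Omega$ be a convex body. For $a\in\overline\Omega$ and $r\ge0$, put
\[
s_a(r)=\Big(\frac{|\Omega\cap B(a,r)|}V\Big)^{\!1/n}, \qquad
g_a(x)=\gamma\big(s_a(|x-a|)\big).
\]
The weight $g_a(x)$ is positive and jointly continuous. Thus
$a\mapsto\la g_ax\ra/\la g_a\ra$ maps $\overline\Omega$ continuously into
$\Omega$, and by Brouwer's theorem it has a fixed point in $\Omega$. Move the
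origin to that point and define
\begin{equation}\label{trial}
w(x)=\int_0^{|x|}\gamma\big(s_0(r)\big)\,r\,dr .
\end{equation}
Then $\nabla w=g_0(x)\,x$, and the fixed point property says
\begin{equation}\label{centered}
\la\nabla w\ra=0 .
\end{equation}
The origin remains a fixed point if $\Omega$ is dilated about it.

The function $s_0$ is a homeomorphism from $[0,\sup_\Omega|x|]$ onto $[0,1]$.
Call its inverse $T$. For every continuous $F$,
\[
\la F(|x|)\ra=\int_0^1F\big(T(s)\big)\,dm .
\]
Convexity gives $\theta\big(\Omega\cap B(0,r)\big)\subset\Omega\cap B(0,\theta r)$
when $0<\theta<1$. Hence $s_0(\theta r)\ge\theta s_0(r)$, which means that
\begin{equation}\label{ratio}
\text{$T(s)/s$ is nondecreasing.}
\end{equation}

Now regard $w$ as a function of $s=s_0(|x|)$, so that
$dw=\frac12\gamma\,d(T^2)$ in the Stieltjes sense. We have
\[
\la|\nabla w|^2\ra=\int_0^1T^2\gamma^2\,dm, \qquad
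\la x\cdot\nabla w\ra=\int_0^1T^2\gamma\,dm .
\]
Integrating by parts twice, and using \eqref{tail}, we also have
\begin{align*}
2p^2\int_0^1wW\,dm
&=\int_0^1ns^n\gamma(\gamma-1)\,d(T^2)\\
&=\int_0^1T^2\big(b(2\gamma-1)-n\gamma(\gamma-1)\big)\,dm .
\end{align*}
No boundary terms appear, because $s^n(\gamma-1)$ vanishes at both ends.
Together, the three formulas give
\begin{equation}\label{identity}
2p^2\int_0^1wW\,dm+2\la x\cdot\nabla w\ra-\la|\nabla w|^2\ra
=\int_0^1T^2\Theta\,dm .
\end{equation}
This calculation applies in particular to $B$ with its usual center, where
$T(s)=s$ and $w=W-W(0)$. The left side of \eqref{identity} then equals $2C-C$,
and so
\begin{equation}\label{ballidentity}
\int_0^1s^2\Theta\,dm=C .
\end{equation}

\section{\bf Proof of Theorem \ref{refined}}

Let $f=w-\la w\ra$, and let $\psi$ be a weak solution of $-\Delta\psi=f$ with
Neumann boundary condition:
\begin{equation}\label{weak}
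\la\nabla\psi\cdot\nabla\phi\ra=\la f\phi\ra
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Convexity enters through the standard estimate
\begin{equation}\label{hessian}
\psi\in H^2(\Omega), \qquad \la|\nabla^2\psi|^2\ra\le\la f^2\ra ,
\end{equation}
where $|\nabla^2\psi|^2=\sum_{i,j}\psi_{x_ix_j}^2$; see
\cite[Chapter~3]{G85}. We recall the reason. If the boundary is smooth, then
Reilly's formula \cite{R77} says
\[
\int_\Omega\big((\Delta\psi)^2-|\nabla^2\psi|^2\big)\,dx
=\int_{\partial\Omega}\mathrm{II}(\nabla\psi,\nabla\psi)\,dS ,
\]
and the second fundamental form $\mathrm{II}$ is nonnegative. In general,
choose smooth convex bodies $\Omega_j\supset\Omega$ with
$|\Omega_j\setminus\Omega|\to0$. Extend $f$ by zero and solve the Neumann
problem on $\Omega_j$, normalizing the solution $\psi_j$ to have mean zero over
$\Omega$. The $L^2(\Omega_j)$ norms of $\nabla^2\psi_j$ and $\nabla\psi_j$ are
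at most $\|f\|_2$ and $\mu_1(\Omega)^{-1/2}\|f\|_2$, respectively. A weak limit
in $H^2(\Omega)$ therefore satisfies \eqref{weak} and \eqref{hessian}.

Put
\[
t=\frac1n\la x\cdot\nabla w\ra, \qquad Q=\Var w+nt^2 ,
\]
so that our goal is $\mu_1Q\le\la|\nabla w|^2\ra$. Consider the vector field
\[
U=tx+\nabla\psi-c ,
\]
with the constant vector $c$ chosen to make $\la U\ra=0$. Apply
\eqref{rayleigh} to each component of $U$ and add. Since
$\la\Delta\psi\ra=-\la f\ra=0$, we obtain from \eqref{hessian} that
\[
\mu_1\la|U|^2\ra\le\la|\nabla U|^2\ra
=nt^2+2t\la\Delta\psi\ra+\la|\nabla^2\psi|^2\ra\le Q .
\]
On the other hand, the hypothesis $\la\nabla w\ra=0$ and \eqref{weak} give
\[
\la U\cdot\nabla w\ra=t\la x\cdot\nabla w\ra+\la fw\ra=Q .
\]
By Cauchy--Schwarz,
\[
\mu_1Q^2\le\mu_1\la|U|^2\ra\,\la|\nabla w|^2\ra\le Q\,\la|\nabla w|^2\ra ,
\]
and \eqref{eq:refined} follows.

On the unit ball, $w=W(|x|)$ gives equality, by \eqref{C}. On the cube
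$(-\frac12,\frac12)^n$, where $\mu_1=\pi^2$, the function $w=\sum_i\cos\pi x_i$
gives equality, because
\[
\Var w=n\Big(\frac12-\frac4{\pi^2}\Big), \qquad
\la x\cdot\nabla w\ra=-\frac{2n}\pi, \qquad
\la|\nabla w|^2\ra=\frac{n\pi^2}2 .
\]

\section{\bf Proof of Theorem \ref{main} and Lemma \ref{inertia}}

We begin with the lemma. Rescale and translate so that $\Omega^*=B$ and the
centroid of $\Omega$ is the origin. Let
$\alpha=|\Omega\setminus B|/V$, which is at least $\mathcal A/2$, and let
$\kappa=1+2/n$. The integral of $|x|^2$ can only decrease if we replace
$\Omega\cap B$ by a centered ball of the same volume, and $\Omega\setminus B$
by a shell of the same volume adjoining $B$. Thus
\[
\frac{I(\Omega)}{I(B)}\ge(1-\alpha)^\kappa+(1+\alpha)^\kappa-1
\ge1+\kappa(\kappa-1)\alpha^2 .
\]
The last step holds because $\binom\kappa{2k}\ge0$ when $1\le\kappa\le2$. This
proves Lemma~\ref{inertia}.

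\medskip
For the theorem, center $\Omega$ as in Section~\ref{transplant} and dilate it
so that
\begin{equation}\label{normalize}
\int_0^1T^2\,dm=\int_0^1s^2\,dm=\frac n{n+2} .
\end{equation}
By \eqref{normalize} and continuity, $T(\sigma)=\sigma$ for some
$\sigma\in(0,1)$. Then \eqref{ratio} implies
\begin{equation}\label{crossing}
T(s)\le s\ \text{ for } s\le\sigma, \qquad T(s)\ge s\ \text{ for } s\ge\sigma .
\end{equation}

Take the trial function $w$ from \eqref{trial}. Expanding two squares, and
remembering that $W$ has mean zero, we see
\begin{align*}
p^2\Var w&\ge2p^2\int_0^1wW\,dm-p^2\int_0^1W^2\,dm ,\\
\frac{p^2}n\la x\cdot\nabla w\ra^2&\ge2\la x\cdot\nabla w\ra-\frac n{p^2} .
\end{align*}
Adding these inequalities gives
\begin{align*}
&p^2\Big(\Var w+\frac1n\la x\cdot\nabla w\ra^2\Big)-\la|\nabla w|^2\ra\\
&\qquad\ge\int_0^1T^2\Theta\,dm-C
&&\text{by \eqref{C} and \eqref{identity}}\\
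&\qquad=\int_0^1(T^2-s^2)\,\Theta\,dm
&&\text{by \eqref{ballidentity}}\\
&\qquad=\int_0^1(T^2-s^2)\big(\Theta-\Theta(\sigma)\big)\,dm
&&\text{by \eqref{normalize}.}
\end{align*}
The last integrand is nonnegative, by \eqref{crossing} and
Lemma~\ref{monotone}, and the integral is positive unless $T(s)\equiv s$.
Theorem~\ref{refined} applies to $w$ in view of \eqref{centered}. Since $w$ is
nonconstant, we conclude that
\begin{equation}\label{conclusion}
\mu_1\le p^2, \qquad\text{with strict inequality unless } T(s)\equiv s .
\end{equation}
The origin is one candidate for the minimum defining $I$, and so
$I/V\le n/(n+2)$ by \eqref{normalize}. This proves \eqref{eq:main}.

Next let $0<q\le2$. The function $y\mapsto y^{q/2}$ is concave, and hence
\begin{align*}
\int_0^1(T^q-s^q)\,dm
&\le\frac q2\int_0^1(T^2-s^2)s^{q-2}\,dm\\
&=\frac q2\int_0^1(T^2-s^2)(s^{q-2}-\sigma^{q-2})\,dm\le0 ,
\end{align*}
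again by \eqref{normalize} and \eqref{crossing}. Thus $M_q^q\le n/(n+q)$, which
together with \eqref{conclusion} proves \eqref{eq:moments}.

Balls give equality in both estimates. Conversely, if equality holds in either
one, then $\mu_1=p^2$, and so $T(s)\equiv s$. Taking $s=1$ shows
$\Omega\subset B$. The origin is an interior point of $\Omega$, and so for
small $r$ we have $r^n=s_0(r)^n=r^n|B|/V$. Therefore $V=|B|$, and the convex
body $\Omega$ equals $B$.

\section{\bf Proof of Theorem \ref{star}}

We attach many thin teeth to the unit disk $\D$. Let $R^2=9/5$, and let
$\Gamma$ consist of $N\ge2$ equally spaced open arcs of the unit circle, all of
the same length and with total length $2\pi\eta$, where $0<\eta<1$. Define
\[
\Omega=\D\cup\{re^{i\theta}:0\le r<R,\ e^{i\theta}\in\Gamma\} .
\]
This Lipschitz domain is star-shaped about its centroid, the origin, and
\begin{equation}\label{teeth}
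\frac IA=\frac{1+(R^4-1)\eta}{2\big(1+(R^2-1)\eta\big)}
=\frac12\big(1+1.44\,\eta+O(\eta^2)\big).
\end{equation}

To bound $\mu_1$ from below, write $p=j'_{1,1}$ and
\[
y(r)=p\tan\frac{p(R^2-r^2)}2, \qquad \beta=y(1)=p\tan\frac{2p}5\simeq1.6693 .
\]
On $[1,R]$ we have $-y'=r(p^2+y^2)\ge p^2r+y^2/r$, and $y(R)=0$. Expanding the
square and integrating by parts therefore shows, for $f\in H^1(1,R)$, that
\[
0\le\int_1^R\Big(f'-\frac yrf\Big)^{\!2}r\,dr
\le\int_1^R\big(f'^2-p^2f^2\big)\,r\,dr+\beta f(1)^2 .
\]
Apply this estimate along the rays in the teeth. For $f\in H^1(\Omega)$ and
$\lambda\le p^2$, it gives
\begin{equation}\label{robin}
\int_\Omega\big(|\nabla f|^2-\lambda f^2\big)\,dx
\ge\int_\D\big(|\nabla f|^2-\lambda f^2\big)\,dx-\beta\int_\Gamma f^2\,d\theta .
\end{equation}

Let $\Lambda$ be the second eigenvalue of the quadratic form
$\int_\D|\nabla f|^2\,dx-\beta\int_\Gamma f^2\,d\theta$ in $L^2(\D)$, and note
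$\Lambda\le p^2$. When $\lambda=\Lambda$, the right side of \eqref{robin} is
nonnegative on a subspace of codimension one. Hence
$\mu_1(\Omega)\ge\Lambda$.

Fix $\eta$ and let $N\to\infty$. The indicator function of $\Gamma$ converges
weak-$*$ to $\eta$, and the trace map $H^1(\D)\to L^2(\partial\D)$ is compact.
Thus $\Lambda$ converges to the second eigenvalue of the disk under the Robin
condition $\partial f/\partial r=\beta\eta f$. For small $\eta$ that eigenvalue
is $k^2$, where $k$ is the root of $kJ_1'(k)=\beta\eta J_1(k)$ near $p$. Since
$pJ_1''(p)=-(p-1/p)J_1(p)$, we find
\[
k^2=p^2\Big(1-\frac{2\beta}{p^2-1}\,\eta+O(\eta^2)\Big), \qquad
\frac{2\beta}{p^2-1}\simeq1.397<1.44 .
\]
Comparing with \eqref{teeth}, we see $\mu_1I/A>p^2/2$ once $\eta$ is chosen
small and then $N$ large.

\section{\bf Discussion of excess terms, and open problems}\label{discussion}

Write $L$ for the perimeter of a plane domain and $\mathcal E=L^2/4\pi-A$ for
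its isoperimetric excess. Laugesen and Siudeja \cite[Problem~9.1]{LS09} asked
whether
\[
\mu_1\cdot(A+\delta\mathcal E)\le\pi(j'_{1,1})^2
\]
holds on convex domains for some $\delta>0$. It does not. The regular $N$-gon
has $\mathcal E/A\sim\pi^2/3N^2$, whereas Luo and Xie \cite[\S2.3]{LX26} showed
that it has $\mu_1A=\pi(j'_{1,1})^2-O(N^{-3})$.

The situation is different for the \emph{inertial excess}
\[
\mathcal E_I=\frac{2\pi I}A-A ,
\]
which is also nonnegative and vanishes only for disks. Theorem~\ref{main} says
precisely that convex plane domains satisfy
\begin{equation}\label{excess}
\mu_1\cdot(A+\delta\mathcal E_I)\le\pi(j'_{1,1})^2
\end{equation}
with $\delta=1$.

\begin{problem}
Find the largest $\delta$ for which \eqref{excess} holds on all convex plane
domains.
\end{problem}

The square shows that the answer is less than $1.68$. One could also try to
raise the exponent in \eqref{eq:moments}.

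\begin{problem}
For which $q>2$ does the ball maximize $\mu_1M_q^2$ among convex bodies in
$\R^n$?
\end{problem}

In the plane $q=6$ is too large, because $\mu_1^3M_6^6$ equals
$3\pi^6/280\simeq10.30$ for the square and $p^6/4\simeq9.74$ for the disk.

It is essential in Theorem~\ref{main} that $I/V$ adds up the variances in all
directions. The analogous bound $\mu_1\Var x_1\le p^2/(n+2)$ for a single
direction is false. Indeed, as an obtuse isosceles triangle flattens onto the
$x_1$-axis it saturates Cheng's diameter bound (see \cite[\S3]{LS09}), so that
$\mu_1\Var x_1$ tends to $j_{0,1}^2/6\simeq0.964$. The value for the disk is
$0.847$.

\medskip
The conjecture that $\mu_1L^2\le16\pi^2$ for convex plane domains, with equality
for squares and equilateral triangles \cite{HLL,LS09}, is not resolved by our
results. Theorem~\ref{refined} may be of use there, since it is exact for the
square and since simple trial functions already come close. Put the origin at
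the centroid, write $m_k=\la|x|^k\ra$, and take $w=|x|^2/2$. Then
\eqref{eq:refined} says that every convex plane domain satisfies
\[
\mu_1\le\frac{4m_2}{m_2^2+m_4} .
\]
For the unit square this bound is $10$, against the true value $9.87$. For the
equilateral triangle of side $1$ it is $240/13\simeq18.46$, against $17.55$.

\section{\bf Survey of Dirichlet eigenvalue estimates}

For the first Dirichlet eigenvalue $\lambda_1$, the counterpart of
Theorem~\ref{main} is that
\[
\text{$\lambda_1I/V$ is minimal for balls.}
\]
This statement needs no convexity and is weaker than the Faber--Krahn
inequality, from which it follows by Lemma~\ref{inertia}. Thus passing from
volume to radius of gyration loses information in the Dirichlet problem and
gains it in the Neumann problem.

The more delicate Dirichlet functional has the moment of inertia in the
denominator. Freitas \cite{F06} proved an inequality equivalent to
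$\lambda_1A^3/I\le12\pi^2$ for triangles, with equality in the equilateral
case. Laugesen and Siudeja \cite[Conjecture~4.1]{LS11} conjectured that convex
plane domains satisfy
\[
\frac92\pi^2<\lambda_1\frac{A^3}I\le12\pi^2 .
\]
Ji \cite{J26} recently proved the lower bound and disproved the upper one.

\end{document}
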